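\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\te}{\mathrm{e}}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cV}{\mathcal V}
\newcommand*{\bbE}{\mathbb E}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Extremal couplings of regime-switching martingales]{Extremal couplings of regime-switching martingales: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{mirror and synchronous couplings, regime-switching martingales, initial enlargement of a filtration, time-change}
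\subjclass[2020]{60G44, 60H05, 60J27}

\begin{abstract}
Jacka and Mijatovi\'c used stochastic control to show that the generalised mirror and synchronous couplings are extremal for the tracking error and for the coupling time of two regime-switching martingales. This paper derives both theorems from one short argument, under weaker hypotheses. A continuous local martingale remains one when the whole path of the regime is revealed at time zero. After a time-change, the two theorems therefore reduce to comparing a single Brownian motion at three ordered stopping times. We also prove an extension conjectured by the same authors, and show by a counterexample that its hypothesis cannot be weakened to independence of the volatility from one Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a filtered probability space $(\Omega,(\cF_t)_{t\geq0},\cF,\PP)$, write $\cV$ for the collection of its $(\cF_t)$-Brownian motions started at zero, and single out one of them, $B$. As $V$ ranges over $\cV$, the processes $x+B$ and $y+V$ meet soonest under the \textit{mirror coupling} $V=-B$ (see e.g.~\cite{Lindvall}), and are closest in mean square under the \textit{synchronous coupling} $V=B$. Jacka and Mijatovi\'c~\cite{JM} extended these facts to martingales whose volatilities are switched by a Markov chain. Our purpose is to give a short proof of their results.

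\subsection{Problems}
\label{subsec:problems}
Except in Section~\ref{sec:beyond}, we assume that
\begin{equation}
\label{eq:chain}
\begin{gathered}
\text{$Z$ is an $(\cF_t)$-Markov chain on a countable set $\bbE$, whose paths are}\\
\text{right-continuous step functions with finitely many jumps in bounded intervals.}
\end{gathered}
\end{equation}
Thus $Z$ is adapted and $\PP[Z_{t+h}=z'\,\vert\,\cF_t]=P_h(Z_t,z')$, where $P$ is the transition semigroup. If $Q$ is the $Q$-matrix, the holding time at $z$ is exponential with finite rate $q(z):=-Q(z,z)$, so that
\begin{equation}
\label{eq:holding}
P_h(z,z)\geq \te^{-q(z)h}\geq 1-q(z)h.
\end{equation}
We take $(\cF_t)$ to be right-continuous and complete.\footnote{No generality is lost. Since their paths are right-continuous, the elements of $\cV$ remain Brownian motions, and $Z$ remains Markov, in the usual augmentation of the filtration.}

Given $\sigma_1,\sigma_2:\bbE\to\bbR$, $x,y\in\bbR$ and $V\in\cV$, put
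\begin{equation}
\label{eq:XY}
X_t:=x+\int_0^t\sigma_1(Z_s)\,\dd B_s,\qquad
Y_t(V):=y+\int_0^t\sigma_2(Z_s)\,\dd V_s.
\end{equation}
The integrands have locally bounded paths, so $R(V):=X-Y(V)$ is a continuous local martingale, started at $r:=x-y$. The \textit{coupling time} is $\tau_0(R(V)):=\inf\{t\geq0:R_t(V)=0\}$, with $\inf\emptyset=\infty$. The generalised synchronous and mirror couplings of~\cite{JM} are given by
\begin{equation}
\label{eq:VI}
V^I_t:=\int_0^t\sgn\left(\sigma_1(Z_s)\sigma_2(Z_s)\right)\dd B_s
\qquad\text{and}\qquad V^{II}:=-V^I.
\end{equation}
Here $\sgn(0)$ is either of $\pm1$, so both processes are in $\cV$ by L\'evy's characterisation. For a horizon $T>0$ and a convex function $\phi:\bbR\to\bbR$, the tracking and coupling problems ask whether every $V\in\cV$ satisfies
\begin{gather}
\EE\left[\phi(R_T(V^I))\right]\leq\EE\left[\phi(R_T(V))\right]\leq\EE\left[\phi(R_T(V^{II}))\right],
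\tag{\textbf{T}}\label{eq:T}\\
\PP\left[\tau_0(R(V^{II}))>T\right]\leq\PP\left[\tau_0(R(V))>T\right]\leq\PP\left[\tau_0(R(V^I))>T\right].
\tag{\textbf{C}}\label{eq:C}
\end{gather}

\subsection{Results}
\label{subsec:results}
The following statements contain Theorems~1.1 and~1.2 of~\cite{JM}.

\begin{theorem}
\label{thm:tracking}
Let $Z$ satisfy~\eqref{eq:chain}, let $T>0$ and suppose that
\begin{equation}
\label{eq:L2}
\EE\int_0^T(\sigma_1^2+\sigma_2^2)(Z_s)\,\dd s<\infty.
\end{equation}
Then~\eqref{eq:T} holds for every convex $\phi:\bbR\to\bbR$ and every $V\in\cV$, the expectations taking values in $(-\infty,\infty]$.
\end{theorem}

\begin{theorem}
\label{thm:coupling}
Let $Z$ satisfy~\eqref{eq:chain}. Then~\eqref{eq:C} holds for every $T>0$ and every $V\in\cV$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i)]
\item In~\cite{JM} the chain is also irreducible and Feller, $|\sigma_1|+|\sigma_2|$ never vanishes, and~\eqref{eq:L2} is assumed throughout. For tracking it is further assumed that $|\phi(u)|\leq a|u|^p+b$ and $P_T(|\sigma_1|^p+|\sigma_2|^p)<\infty$ for some $p\geq2$, and for coupling that $Q(\sigma_1^2+\sigma_2^2)<\infty$.

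\item The only earlier proofs we know are those in~\cite{JM}. They treat the two problems separately. In each case one truncates the chain, proves that the candidate value functions are smooth, derives Hamilton--Jacobi--Bellman equations, runs a verification argument and then removes the approximations. None of these steps is needed here, and no result of~\cite{JM} is assumed. Our tools are integration by parts, optional stopping and the Dambis--Dubins--Schwarz (DDS) theorem.

\item A time-change approach to~\eqref{eq:C} is considered in~\cite[Sec.~4.3]{JM}, where the bounds of Lemma~\ref{lem:clock} and the resulting ordering of hitting times already appear. It is carried through there for deterministic volatilities, following an observation of D.~Hobson. For chains it is rejected, on the grounds that it uses only the adaptedness of $Z$, which is not sufficient for the theorem. The missing step is that the DDS Brownian motion of $R(V)$ is independent of $Z$ \textit{for every} $V\in\cV$. We obtain this by making the time-change in a filtration that contains the whole path of $Z$ from the start. Lemma~\ref{lem:enlarge} allows us to do so, and it is the only step that uses the Markov property.

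\item Lemma~\ref{lem:enlarge} rests on the classical orthogonality of continuous martingales and martingales of finite variation. This is also how $Z$ is shown to be independent of an $(\cF_t)$-Brownian motion in~\cite[Lem.~2.3]{JM} and~\cite[Lem.~A.1]{Criens}. Convex comparison by a time-change and Jensen's inequality is a known method for diffusions; see Hajek~\cite{Hajek} and Hobson~\cite{Hobson}. For initial enlargements of filtrations in general, see~\cite[Ch.~VI]{Protter}.
\end{enumerate}
\end{remarks}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} represents $R(V)$ as a time-change of a Brownian motion independent of $Z$. Theorems~\ref{thm:tracking} and~\ref{thm:coupling} are read off from this representation in Sections~\ref{sec:tracking} and~\ref{sec:coupling}. Section~\ref{sec:beyond}, on which the theorems do not depend, concerns volatility processes other than chains.

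\section{Preliminaries}
\label{sec:prelim}

\subsection{The slowest and the fastest clock}
Denote the quadratic variation of $R(V)$ by $A(V)$, and set
$$
A^I_t:=\int_0^t(|\sigma_1|-|\sigma_2|)^2(Z_s)\,\dd s,\qquad
A^{II}_t:=\int_0^t(|\sigma_1|+|\sigma_2|)^2(Z_s)\,\dd s.
$$
These two processes are functionals of $Z$ alone.

\begin{lemma}
\label{lem:clock}
For every $V\in\cV$ we have $A(V^I)=A^I\leq A(V)\leq A^{II}=A(V^{II})$.
\end{lemma}

\begin{proof}
Both processes $[B\pm V]_t=2t\pm2[B,V]_t$ are non-decreasing, so $|\dd[B,V]_t|\leq\dd t$. The inequalities now follow from
$$
A_t(V)=\int_0^t(\sigma_1^2+\sigma_2^2)(Z_s)\,\dd s-2\int_0^t(\sigma_1\sigma_2)(Z_s)\,\dd[B,V]_s.
$$
By~\eqref{eq:VI}, the last integral equals $\int_0^t|\sigma_1\sigma_2|(Z_s)\,\dd s$ if $V=V^I$, and the negative of this if $V=V^{II}$.
\end{proof}

\subsection{Revealing the chain preserves continuous martingales}
Write $\sigma(Z):=\sigma(Z_t:t\geq0)$ and define the enlarged filtration
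\begin{equation}
\label{eq:G}
\cG_t:=\bigcap_{s>t}\left(\cF_s\vee\sigma(Z)\right),\qquad t\geq0.
\end{equation}

\begin{lemma}
\label{lem:enlarge}
Every continuous $(\cF_t)$-local martingale $M$ with $M_0=0$ is a $(\cG_t)$-local martingale.
\end{lemma}

\begin{proof}
By stopping, we may assume that $M$ is bounded. Take times $0=t_0<\dots<t_n$ and states $z_0,\dots,z_n$, and let $G:=\{Z_{t_j}=z_j\text{ for all }j\leq n\}$. By the Markov property, a version of the martingale $N_t:=\PP[G\,\vert\,\cF_t]$ is given by $N_t=I_G$ for $t\geq t_n$ and by
$$
N_t=I_{\{Z_{t_j}=z_j\text{ for all }j<k\}}\,P_{t_k-t}(Z_t,z_k)\prod_{j=k+1}^nP_{t_j-t_{j-1}}(z_{j-1},z_j)
\qquad\text{for }t\in[t_{k-1},t_k).
$$
Each function $u\mapsto P_u(z,z')$ is Lipschitz, because the semigroup property and~\eqref{eq:holding} give
$$
|P_{u+h}(z,z')-P_u(z,z')|
=\Big|\sum_{w\neq z}P_h(z,w)\left(P_u(w,z')-P_u(z,z')\right)\Big|
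\leq1-P_h(z,z)\leq q(z)h.
$$
Hence the times $t_k$ and the jump times of $Z$ cut $[0,t_n)$ into finitely many intervals of the form $[a,b)$, on each of which the path of $N$ is Lipschitz. So $N$ is c\`adl\`ag and of finite variation.

The covariation of such a process with a continuous semimartingale started at zero vanishes~\cite[Ch.~II, Thms~26 and~28]{Protter}. Integration by parts therefore shows that $MN=\int M\,\dd N+\int N_-\,\dd M$ is an $(\cF_t)$-local martingale. Being bounded, it is a martingale. For $s<t$ and $F\in\cF_s$ we get
$$
\EE[M_tI_{F\cap G}]=\EE[M_tN_tI_F]=\EE[M_sN_sI_F]=\EE[M_sI_{F\cap G}].
$$
We also have $\EE[M_t]=\EE[M_s]$, and the sets $F\cap G$ together with $\Omega$ form a $\pi$-system generating $\cF_s\vee\sigma(Z)$. Thus $\EE[M_t\,\vert\,\cF_s\vee\sigma(Z)]=M_s$ for all $s<t$. Since $M$ is bounded and continuous, the martingale property passes to the right-continuous filtration $(\cG_t)$.
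\end{proof}

\subsection{The time-change}
We use the DDS theorem in the following form~\cite[Thm~V.1.6]{RY}. Let $M$ be a continuous $(\cG_t)$-local martingale with $M_0=0$ and $[M]_\infty=\infty$, and let $E_u:=\inf\{t:[M]_t>u\}$. Then $W_u:=M_{E_u}$ is a standard $(\cG_{E_u})$-Brownian motion and $M_t=W_{[M]_t}$ for all $t\geq0$.

\begin{lemma}
\label{lem:time_change}
For each $V\in\cV$ and $T>0$ there are a filtration $(\cH_u)_{u\geq0}$ and a standard $(\cH_u)$-Brownian motion $W$ such that:
\begin{enumerate}[(a)]
\item $R_t(V)=r+W_{A_t(V)}$ for all $t\in[0,T]$;
\item $A^I_T$, $A_T(V)$ and $A^{II}_T$ are $(\cH_u)$-stopping times;
\item $W$ is independent of $Z$, and hence the law of $(W,A^I_T,A^{II}_T)$ does not depend on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
To make the clock run for ever, continue $R(V)$ after time $T$ with the increments of $B$:
$$
M_t:=R_{t\wedge T}(V)-r+B_t-B_{t\wedge T},\qquad [M]_t=A_{t\wedge T}(V)+(t-T)^+.
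$$
By Lemma~\ref{lem:enlarge}, $M$ is a $(\cG_t)$-local martingale. Its quadratic variation is a limit in probability of sums of squared increments, so it is the same in both filtrations. Apply the DDS theorem in $(\cG_t)$ and set $\cH_u:=\cG_{E_u}$. This gives~(a). Moreover $\{A_T(V)\leq u\}=\{E_u\geq T\}\in\cH_u$, so $A_T(V)$ is a stopping time. Finally,
$$
\sigma(Z)\subseteq\cG_0\subseteq\cH_0.
$$
Thus $A^I_T$ and $A^{II}_T$ are $\cH_0$-measurable, which completes~(b). Part~(c) holds because a standard $(\cH_u)$-Brownian motion is independent of $\cH_0$.
\end{proof}

\begin{remark}
The clock $A(V)$ may well depend on $W$. We only need the two clocks that bound it to be independent of $W$.
\end{remark}

\section{Tracking}
\label{sec:tracking}

\begin{proof}[Proof of Theorem~\ref{thm:tracking}]
Fix $V\in\cV$ and take $W$ from Lemma~\ref{lem:time_change}. By~\eqref{eq:L2} the stopping time $A^{II}_T$ is integrable, so $W$ stopped at $A^{II}_T$ is a martingale bounded in $L^2$. Optional stopping at $A^I_T\leq A_T(V)\leq A^{II}_T$ shows that
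$$
r+W_{A^I_T},\qquad r+W_{A_T(V)}=R_T(V),\qquad r+W_{A^{II}_T}
$$
form a three-term martingale. The conditional Jensen inequality yields
\begin{equation}
\label{eq:sandwich_T}
\EE\big[\phi(r+W_{A^I_T})\big]\leq\EE\big[\phi(R_T(V))\big]\leq\EE\big[\phi(r+W_{A^{II}_T})\big].
\end{equation}
These expectations exist in $(-\infty,\infty]$, since $\phi$ dominates an affine function. By Lemma~\ref{lem:time_change}(c), the outer terms do not depend on $V$. By Lemma~\ref{lem:clock}, the first inequality is an equality for $V=V^I$ and the second for $V=V^{II}$. Hence~\eqref{eq:sandwich_T} is~\eqref{eq:T}.
\end{proof}

\begin{remark}
For $J\in\{I,II\}$ the proof gives $\EE[\phi(R_T(V^J))]=\EE[\phi(r+\xi\,(A^J_T)^{1/2})]$, with $\xi$ standard normal and independent of $Z$. This shows that all terms in~\eqref{eq:T} are finite under the hypotheses of~\cite{JM}. Indeed, let $Z_0=z$, $|\phi(u)|\leq a|u|^p+b$ and $P_Tf(z)<\infty$, where $p\geq2$ and $f:=|\sigma_1|^p+|\sigma_2|^p$. As noted in~\cite[Sec.~3.1]{JM}, we have $P_Tf(z)\geq P_{T-t}(z,z)P_tf(z)\geq\te^{-q(z)T}P_tf(z)$ for $t\leq T$. H\"older's inequality then gives
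$$
\EE\big[(A^{II}_T)^{p/2}\big]\leq2^{p-1}T^{p/2-1}\int_0^TP_tf(z)\,\dd t<\infty.
$$
\end{remark}

\section{Coupling}
\label{sec:coupling}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Fix $V\in\cV$, take $W$ from Lemma~\ref{lem:time_change} and let $\rho:=\inf\{u\geq0:r+W_u=0\}$. The clock $A(V)$ is continuous and non-decreasing, so it maps $[0,T]$ onto $[0,A_T(V)]$. Hence $R(V)$ has a zero in $[0,T]$ exactly when $r+W$ has one in $[0,A_T(V)]$. As both processes are continuous, this says that $\{\tau_0(R(V))>T\}=\{\rho>A_T(V)\}$. Lemma~\ref{lem:clock} now gives
\begin{equation}
\label{eq:sandwich_C}
\PP\big[\rho>A^{II}_T\big]\leq\PP\big[\tau_0(R(V))>T\big]\leq\PP\big[\rho>A^I_T\big],
\end{equation}
with equality on the left for $V=V^{II}$ and on the right for $V=V^I$. By Lemma~\ref{lem:time_change}(c), the outer terms do not depend on $V$. Hence~\eqref{eq:sandwich_C} is~\eqref{eq:C}.
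\end{proof}

\section{An extension and a counterexample}
\label{sec:beyond}

In this section $Z$ is a c\`adl\`ag process in $\bbR^d$, which need be neither Markov nor $(\cF_t)$-adapted, and $\sigma_1,\sigma_2$ are Borel functions satisfying~\eqref{eq:L2} for all $T$. The filtration $(\cG_t)$ is still given by~\eqref{eq:G}.

\subsection{Volatility independent of every element of $\cV$}

\begin{proposition}
\label{prop:general}
Suppose that each $V\in\cV$ is independent of $Z$. Then each $V\in\cV$ is a $(\cG_t)$-Brownian motion. With the integrals~\eqref{eq:XY} and~\eqref{eq:VI} taken in $(\cG_t)$, the inequalities~\eqref{eq:T} and~\eqref{eq:C} hold for all $V\in\cV$, $T>0$ and convex $\phi$.
\end{proposition}

\begin{proof}
Let $V\in\cV$, $s<t$, $F\in\cF_s$ and $G\in\sigma(Z)$. Reflect $V$ after time $s$ on the event $F$, that is, set $V'_u:=V_u-2I_F(V_u-V_{u\wedge s})$. L\'evy's characterisation gives $V'\in\cV$. Each of $V_t$ and $V'_t$ is therefore centred and independent of $G$, whence
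$$
2\,\EE\left[(V_t-V_s)I_{F\cap G}\right]=\EE[V_tI_G]-\EE[V'_tI_G]=0.
$$
By the $\pi$-system argument of Lemma~\ref{lem:enlarge} and the $L^1$-continuity of $V$, it is a $(\cG_t)$-martingale, and so a $(\cG_t)$-Brownian motion. In particular $B$ is one, and hence so are $V^I$ and $V^{II}$.

The proofs of Lemmas~\ref{lem:clock} and~\ref{lem:time_change} now apply to any $(\cG_t)$-Brownian motion $V$, since the process $M$ in the latter is a $(\cG_t)$-local martingale by construction. The proofs of~\eqref{eq:T} and~\eqref{eq:C} used only these two lemmas and~\eqref{eq:L2}.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item Proposition~\ref{prop:general} confirms the extension conjectured in Remark~(v) after Theorem~1.2 of~\cite{JM}. There $Z$ is, in addition, a continuous Feller process in some larger filtration in which the elements of $\cV$ remain Brownian motions. That filtration and $(\cG_t)$ yield the same stochastic integrals, because both contain $(\cF_t\vee\sigma(Z_s:s\leq t))$, in which the integrals can be constructed.
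\item The passage from invariance under predictable changes of sign to a conditional martingale property is in the spirit of Ocone~\cite{Ocone}; see also~\cite{VY}.
\end{enumerate}
\end{remarks}

\subsection{Volatility independent of $B$ only}
Independence of $Z$ and $B$ does not imply~\eqref{eq:T}, as a fourth-moment calculation in~\cite[Sec.~5.3]{JM} shows. The following variant of the example in~\cite[Sec.~1.2.1]{JM} violates~\eqref{eq:C} as well.

Let $B^\perp\in\cV$ be independent of $B$, and take $Z_t:=\exp(B^\perp_t-t/2)$, $\sigma_1:=0$, $\sigma_2(z):=z$, $r:=1$ and $\sgn(0):=1$. For $V:=-B^\perp$ we have $R(V)=Z>0$. On the other hand, conditionally on $Z$, the variable $R_T(V^I)=1-\int_0^TZ_s\,\dd B_s$ is normal with positive variance, so it is negative with positive probability. With $\phi(u):=\max\{-u,0\}$ we conclude that, for every $T>0$,
$$
\EE[\phi(R_T(V))]=0<\EE[\phi(R_T(V^I))]
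\qquad\text{and}\qquad
\PP[\tau_0(R(V))>T]=1>\PP[\tau_0(R(V^I))>T].
$$

\end{document}
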